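\documentclass[leqno,12pt]{scrartcl}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Ubar}{\ol{U}}
\newcommand{\otimesM}{\stackrel{M}{\otimes}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\sn}{\smallskip\noindent}

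\title{A short proof of Hiranouchi's theorem on Milnor $K$-groups of elliptic curves over a $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hiranouchi's theorem on the Galois symbol map for elliptic curves over a $p$-adic field. A dimension count for the Hilbert symbol replaces all computations with higher unit groups and ramification breaks. We also show by an example that, for $p=3$, the injectivity fails if arbitrary additive reduction is allowed.
\end{abstract}

\section{Introduction}

Let $G_1,\ldots,G_q$ be semi-abelian varieties over a field $k$. The Somekawa $K$-group $K(k;G_1,\ldots,G_q)$ is generated by symbols $\{x_1,\ldots,x_q\}_{K/k}$, with $K/k$ finite and $x_i\in G_i(K)$. These are multilinear and satisfy a projection formula and a reciprocity law \cite{Som90}. For $m$ invertible in $k$, Kummer theory gives the Galois symbol map
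\[
 h_m:K(k;G_1,\ldots,G_q)/m\to H^q(k,G_1[m]\otimes\cdots\otimes G_q[m]).
\]
Kato and Somekawa expected $h_m$ to be injective. This is false in general \cite{SY09}, but Hiranouchi \cite{Hir12,Hir16} proved it for a large class of elliptic curves over $p$-adic fields. This note gives a simpler proof of his result.

Let $k$ be a finite extension of $\Qp$. We consider the following condition on elliptic curves $E_1,E_2$ over $k$.

\begin{itemize}
\item[(R)] Over some finite extension of $k$ of degree prime to $p$, the curve $E_1$ has good ordinary or split multiplicative reduction, and $E_2$ has good or split multiplicative reduction.
\end{itemize}

\begin{theorem}[Prop.\ \ref{prop:div}, Thm.\ \ref{thm:inj}]
\label{thm:main}
Let $p$ be any prime, let $n\ge1$, and suppose that $E_1,E_2$ satisfy $\mathrm{(R)}$.

\sn
$\mathrm{(i)}$ If $E_i[p]\subset E_i(k)$ for $i=1,2$, then for $q\ge3$ and arbitrary elliptic curves $E_3,\ldots,E_q$ over $k$,
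\[
 K(k;E_1,\ldots,E_q)/p^n=0.
\]

\sn
$\mathrm{(ii)}$ If $E_i[p^n]\subset E_i(k)$ for $i=1,2$, then
\[
 h_{p^n}:K(k;E_1,E_2)/p^n\to H^2(k,E_1[p^n]\otimes E_2[p^n])
\]
is injective.
\end{theorem}

In \cite[Thm.\ 1.1]{Hir12} the prime $p$ is odd and the hypothesis is that $E_1$ is not supersingular. The proof there takes place in the situation (R). Every elliptic curve acquires good or split multiplicative reduction over an extension of degree $2^a3^b$ (see the proof of \cite[Prop.\ VII.5.4]{Sil09}). Hence for $p\ge5$ the condition (R) says only that $E_1$ is not potentially supersingular, and Theorem \ref{thm:main} contains that statement in full.

For $p=3$, the extension of degree prime to $p$ which is used in \cite{Hir12} to remove additive reduction need not exist, and \emph{assertion $\mathrm{(ii)}$ is false if no condition is put on the reduction of $E_2$} (Prop.\ \ref{prop:example}). The published injectivity theorem assumes good or split multiplicative reduction (\cite[Thm.\ 4.1]{Hir16}, as recalled in \cite[Sect.\ 1]{Hir26}), so it is unaffected and is contained in Theorem \ref{thm:main}. We do not decide whether (i) holds for $p=3$ when none of $E_2,\ldots,E_q$ becomes semistable over an extension of degree prime to $3$. The argument of \cite{Hir12} does not reach that case either.

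For curves with ordinary or multiplicative reduction the theorem goes back to Raskind and Spie\ss\ \cite{RS00}; see also \cite{Yam05,MR09}. For two supersingular curves the injectivity can fail \cite{Hir26}. To allow one supersingular curve, Hiranouchi writes $E/p$ as a direct sum of two higher unit functors, using the work of Kawachi \cite{Kaw02}. He then computes their Mackey products from the Hilbert symbols of higher units, symbol identities of Bloch and Kato, and the ramification breaks of Kummer extensions. Later work such as \cite{GL22} builds on this result, and we know of no other proof of it.

Two observations make these computations unnecessary. First, a filtration of $E/p$ serves as well as a direct sum decomposition. Secondly, the graded pieces need not be identified in the supersingular case: apart from the surjectivity of unramified norms, we only need that their dimension is at least $3$. This is visible on the first layer of the formal group, once the residue field has been enlarged.

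The other ideas come from earlier work. Killing a symbol by writing one entry as a norm, and the linear algebra in Step 1 of Lemma \ref{lem:key}, are due to Tate \cite[Sect.\ 4]{Tat76}; for their use with Mackey products see \cite{Kah92,RS00,Hir12}. Comparing two fields by means of a non-zero symbol with one entry a norm is the strategy of \cite[Lem.\ 4.2.1]{RS00} and \cite[Lem.\ 3.3]{Hir12}. The study of $E/p$ through two isogenies of degree $p$ appears in \cite{Kaw02} and \cite[Prop.\ 3.3]{Hir26}. None of these results is assumed below.

\sn
{\it Outline of this note.}
Section \ref{sec:Somekawa} fixes the notation for Mackey products and contains two formal reductions. Section \ref{sec:unit} treats products of subfunctors of $\Gm/p$. In Section \ref{sec:local} we prove Theorem \ref{thm:main} and then give the example, on which the proof does not depend.

We write $A[m]$ and $A/m$ for the kernel and cokernel of multiplication by $m$ on $A$, and $\dim$ for the dimension over $\Fp$. The letters $K,L$ denote finite extensions of $k$. For a $p$-adic field $K$, the valuation ring, its maximal ideal and the residue field are $\O_K$, $\m_K$ and $\F_K$.

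\section{Somekawa $K$-groups}
\label{sec:Somekawa}

In this section $k$ is a field of characteristic $0$. A Mackey functor $A$ over $k$ consists of abelian groups $A(K)$ with restriction maps $\Res_{L/K}$ and norm maps $N_{L/K}$, subject to the usual compatibilities \cite[Sect.\ 3]{RS00}. We use the functors $K\mapsto G(K)$ for a semi-abelian variety $G$ and $K\mapsto H^1(K,T)$ for a Galois module $T$, together with their subfunctors and quotients. Restriction maps are usually omitted from the notation.

\begin{definition}
The \textit{Mackey product} $(A_1\otimesM\cdots\otimesM A_q)(k)$ is the abelian group generated by multilinear symbols $\{x_1,\ldots,x_q\}_{K/k}$, with $x_i\in A_i(K)$, subject to the relations
\begin{equation}
\tag{PF}
 \{x_1,\ldots,N_{L/K}x_i,\ldots,x_q\}_{K/k}=\{x_1,\ldots,x_i,\ldots,x_q\}_{L/k}
\end{equation}
for $K\subset L$, $x_i\in A_i(L)$ and $x_j\in A_j(K)$ $(j\ne i)$.
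\end{definition}

Varying the base field gives a Mackey functor, with
\[
 N_{k'/k}\{\cdots\}_{K/k'}=\{\cdots\}_{K/k},\qquad
 \Res_{k'/k}\{\cdots\}_{K/k}=\sum_j\{\cdots\}_{K_j/k'},
\]
where $K\otimes_kk'=\prod_jK_j$. By (PF) we have $N_{k'/k}\circ\Res_{k'/k}=[k':k]$. The presentation shows that the product is right exact in each variable. In particular $(A\otimesM B)/m=A/m\otimesM B/m$.

For subfunctors $A\subset H^1(-,S)$ and $B\subset H^1(-,T)$ there is a morphism of Mackey functors
\[
 h:A\otimesM B\to H^2(-,S\otimes T),\qquad \{a,b\}_{K/k}\mapsto\Cor_{K/k}(a\cup b).
\]
For an isogeny $\theta:G'\to G$, we regard $K\mapsto G(K)/\theta G'(K)$ as a subfunctor $G/\theta$ of $H^1(-,\Ker\theta)$ by the Kummer map. All we need to know about the Somekawa $K$-group is that $K(k;G_1,\ldots,G_q)$ is a quotient of $(G_1\otimesM\cdots\otimesM G_q)(k)$, and that for $q=2$ the map $h_m$ is induced by the map $h$ of the pair $(G_1/m,G_2/m)$ \cite[Prop.\ 1.5]{Som90}.

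From now on, $S$ and $T$ are finite-dimensional $\Fp$-vector spaces with trivial Galois action.

\begin{definition}
A pair of subfunctors $A\subset H^1(-,S)$, $B\subset H^1(-,T)$ has \textit{property} (P) over $k$ if

\sn
(P1) $h:(A\otimesM B)(k)\to H^2(k,S\otimes T)$ is injective, and

\sn
(P2) $N_{L/k}:(A\otimesM B)(L)\to(A\otimesM B)(k)$ is surjective for every $L/k$.
\end{definition}

This property is symmetric in $A$ and $B$. Given a subspace $S'\subset S$, put $S''=S/S'$ and
\[
 A'=A\cap H^1(-,S'),\qquad A''=\text{the image of $A$ in }H^1(-,S'').
\]
We call $A'$ and $A''$ the \textit{pieces} of $A$ with respect to $S'$. Note that $S'$ is a direct summand of the Galois module $S$, and that $0\to A'\to A\to A''\to0$ is exact.

\begin{lemma}
\label{lem:red}
The pair $(A,B)$ has property $\mathrm{(P)}$ over $k$ in each of the following cases.

\sn
$\mathrm{(i)}$ It has property $\mathrm{(P)}$ over a finite extension $k'/k$ of degree prime to $p$.

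\sn
$\mathrm{(ii)}$ Both $(A',B)$ and $(A'',B)$ have property $\mathrm{(P)}$ over $k$.
\end{lemma}

\begin{proof}
(i) Since $A\otimesM B$ is killed by $p$, the map $\Res_{k'/k}$ is injective and $N_{k'/k}$ is surjective. The first fact gives (P1). By the second, $N_{Lk'/k}=N_{k'/k}\circ N_{Lk'/k'}$ is surjective, and it factors through $N_{L/k}$.

\sn
(ii) The commutative diagram
\[
\xymatrix@C=6mm{
 & (A'\otimesM B)(k)\ar[r]\ar[d]^h & (A\otimesM B)(k)\ar[r]\ar[d]^h & (A''\otimesM B)(k)\ar[r]\ar[d]^h & 0\\
0\ar[r] & H^2(k,S'\otimes T)\ar[r] & H^2(k,S\otimes T)\ar[r] & H^2(k,S''\otimes T)
}
\]
has exact rows and injective outer vertical maps. This gives (P1). The norm maps the corresponding top row over $L$ to the top row over $k$. It is surjective on the two outer terms, hence on the middle one.
\end{proof}

\section{Unit groups}
\label{sec:unit}

Let $k$ be a finite extension of $\Qp$ containing $\mu_p$. Fix an isomorphism $\mu_p\simeq\Fp$ and identify $\Gm/p$ with $H^1(-,\mu_p)$. For $a,b\in K^\times/p$, the Hilbert symbol $(a,b)_K\in\Fp$ is the local invariant of $a\cup b$. We use two of its standard properties \cite[Chap.\ XIII, XIV]{Ser68}.

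\sn
(H1) It is bilinear and non-degenerate, and $(a,b)_K=0$ if and only if $a$ is a norm from $K(\sqrt[p]{b})$.

\sn
(H2) For $K\subset L$, $x\in L^\times$ and $y\in K^\times$, we have $(N_{L/K}x,y)_K=(x,y)_L$ and $(y,N_{L/K}x)_K=(y,x)_L$.

\smallskip
Put $\Ubar(K)=\O_K^\times/p$, a subspace of codimension $1$ in $K^\times/p$. Let $Z(K)\subset K^\times/p$ be the line of those $b$ for which $K(\sqrt[p]{b})/K$ is unramified. It is the orthogonal complement of $\Ubar(K)$. Both $\Ubar$ and $Z$ are subfunctors of $\Gm/p$, the latter by (H2).

\begin{lemma}
\label{lem:key}
A pair $(A,B)$ of subfunctors of $\Gm/p$ has property $\mathrm{(P)}$ in each of the following cases.

\sn
$\mathrm{(a)}$ $A=\Gm/p$ or $A=\Ubar$, and $\dim B(K)\ge3$ for every $K$.

\sn
$\mathrm{(b)}$ $A=\Gm/p$ and $B=Z$.

\sn
$\mathrm{(c)}$ $N_{L/K}:A(L)\to A(K)$ is surjective for every unramified $L/K$, and $B=Z$.
\end{lemma}

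\begin{proof}
Put $M=(A\otimesM B)(k)$. An element $b\in B(K)$ becomes trivial over $L=K(\sqrt[p]{b})$, so (PF) gives
\begin{equation}
\label{eq:vanish}
 \{a,b\}_{K/k}=0\quad\text{for all }a\in N_{L/K}A(L).
\end{equation}
In case (c) this shows $M=0$. Assume now (a) or (b). An element whose norm is a unit is itself a unit, so (H1) gives
\begin{equation}
\label{eq:norm}
 N_{L/K}A(L)=\{a\in A(K)\mid(a,d)_K=0\}\quad\text{for }d\in K^\times,\ L=K(\sqrt[p]{d}).
\end{equation}

\sn
\textit{Step 1. For each $K$ there is a symbol $c_K=\{a_0,b_0\}_{K/k}$ with $(a_0,b_0)_K=1$ such that}
\[
 \{a,b\}_{K/k}=(a,b)_K\,c_K\quad\textit{for all }a\in A(K),\ b\in B(K).
\]
The dimension of $B(K)$ exceeds the codimension of $A(K)$ in $K^\times/p$, so there are $a_0\in A(K)$ and $b_0\in B(K)$ with $(a_0,b_0)_K=1$. Define $c_K$ by this choice, and put $D(a,b)=\{a,b\}_{K/k}-(a,b)_K\,c_K$. This bilinear map vanishes at $(a_0,b_0)$. By \eqref{eq:vanish} and \eqref{eq:norm} it also vanishes on orthogonal pairs.

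The group $A(K)$ is generated by $a_0$ and elements orthogonal to $b_0$, so $D(-,b_0)=0$. If $(a,b_0)_K\ne0$, then $B(K)$ is generated by $b_0$ and elements orthogonal to $a$, so $D(a,-)=0$. Such elements $a$ form the complement of a proper subgroup of $A(K)$, and therefore generate $A(K)$. Hence $D=0$.

\sn
\textit{Step 2. If $L/K$ is cyclic of prime degree, then $c_L=c_K$.}
It suffices to find $a\in A(L)$ and $b\in B(L)$ with $(a,b)_L\neq0$ such that $a$ comes from $A(K)$ or $b$ comes from $B(K)$. Indeed, if $b\in B(K)$, then (PF) and (H2) give
\[
 (a,b)_L\,c_L=\{a,b\}_{L/k}=\{N_{L/K}a,b\}_{K/k}=(a,b)_L\,c_K,
\]
and the other case is symmetric.

In case (a), the subgroup $N_{L/K}A(L)$ has index at most $p$ in $A(K)$. This follows from Kummer theory and \eqref{eq:norm} if $[L:K]=p$, and the norm is surjective otherwise. Its orthogonal complement in $K^\times/p$ thus has dimension at most $2$, and cannot contain $B(K)$. So there are $a\in A(L)$ and $b\in B(K)$ with $(a,b)_L=(N_{L/K}a,b)_K\ne0$.

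In case (b), take a uniformizer $a$ of $L$ and a generator $b$ of $Z(L)$. If $L/K$ is unramified, we can choose $a$ in $K$. If it is totally ramified, then $b$ comes from $Z(K)$.

\sn
\textit{Step 3.}
Let $L$ be the Galois closure of an arbitrary $K/k$. Since $\Gal(L/k)$ is solvable, both $L/K$ and $L/k$ are towers of cyclic extensions of prime degree. Hence $c_K=c_L=c_k$, and $c_k$ spans the $\Fp$-vector space $M$. Now (P1) holds because $h(c_k)\ne0$, and (P2) holds because $c_k=c_K$ is a norm from every $K$.
\end{proof}

\section{Galois symbol map for elliptic curves}
\label{sec:local}

Let $k$ be a finite extension of $\Qp$. Recall that $E[m]\subset E(k)$ implies $\mu_m\subset k$, by the Weil pairing.

\begin{theorem}
\label{thm:inj}
Suppose that $E_1,E_2$ satisfy $\mathrm{(R)}$ and that $E_i[p^n]\subset E_i(k)$ for $i=1,2$. Then $h_{p^n}$ is injective on $K(k;E_1,E_2)/p^n$.
\end{theorem}

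\begin{proof}
It is enough to prove the injectivity on $M/p^n$, where $M=(E_1\otimesM E_2)(k)$. For $n=1$ this is part of Theorem \ref{thm:modp} below. In general, the target $H$ of $h_{p^n}$ is isomorphic to $H^2(k,\mu_{p^n})^{\oplus4}\simeq(\Z/p^n)^{\oplus4}$, and $h_p$ factors through $h_{p^n}$ by means of the maps $p^{n-1}:E_i[p^n]\to E_i[p]$. Let $x\in M$ with $x\notin p^nM$, and write $x=p^jy$ with $j<n$ and $y\notin pM$. Then $h_p(y)\ne0$, so $h_{p^n}(y)\notin pH$. Hence $h_{p^n}(y)$ has order $p^n$, and $h_{p^n}(x)\ne0$.
\end{proof}

\begin{theorem}
\label{thm:modp}
Suppose that $E_1,E_2$ satisfy $\mathrm{(R)}$ and that $E_i[p]\subset E_i(k)$ for $i=1,2$. Then the pair $(E_1/p,E_2/p)$ has property $\mathrm{(P)}$.
\end{theorem}

Let $E$ be an elliptic curve with $E[p]\subset E(k)$, and let $C\subset E[p]$ be a subgroup of order $p$. We take $C=\mu_p$ if $E$ is a Tate curve, and any $C$ otherwise. Identifying $C$ and $E[p]/C$ with $\mu_p$, we view the two pieces of $E/p\subset H^1(-,E[p])$ with respect to $C$ as subfunctors of $\Gm/p$.

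We use two standard consequences of Lang's theorem for an elliptic curve $F$ over $K$ with good reduction and N\'eron model $\mathcal F$. The group $H^1_{\mathrm{fppf}}(\O_K,\mathcal F)$ vanishes, since a torsor has a point over $\F_K$ and is smooth. The norm $F(L)\to F(K)$ is surjective for unramified $L/K$ \cite[Cor.\ 4.4]{Maz72}.

\begin{lemma}
\label{lem:pieces}
$\mathrm{(i)}$ If $E$ has split multiplicative reduction, the pieces are $\Gm/p$ and $0$.

\sn
$\mathrm{(ii)}$ If $E$ has good ordinary reduction, the pieces are $\Ubar$ and $Z$, in some order.

\sn
$\mathrm{(iii)}$ If $E$ has good supersingular reduction, each piece $B$ satisfies $\dim B(K)\ge[\F_K:\Fp]$.

\sn
In $\mathrm{(ii)}$ and $\mathrm{(iii)}$, both pieces have surjective norm maps in unramified extensions.
\end{lemma}

\begin{proof}
(i) The Tate uniformization gives a surjection $K^\times/p\to E(K)/p$. Its composite with the Kummer map is the inclusion $H^1(K,\mu_p)\to H^1(K,E[p])$. Thus $E/p=H^1(-,C)$.

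Now let $E$ have good reduction, and factor multiplication by $p$ into the dual isogenies $\psi:E\to E'=E/C$ and $\phi:E'\to E$. The first piece is the kernel of $H^1(-,C)\to H^1(-,E)$, which is $E'/\psi$. The second piece is $E/\phi$, by functoriality of the Kummer map. So each piece has the form $F/\theta$, where $\theta:F'\to F$ is an isogeny of degree $p$ between curves with good reduction. The last assertion follows. The isogeny $\theta$ extends to the N\'eron models, with finite flat kernel $\mathcal N_\theta$.

\sn
(ii) The flat Kummer sequence gives $(F/\theta)(K)=H^1_{\mathrm{fppf}}(\O_K,\mathcal N_\theta)$. One of $\psi,\phi$ has separable reduction. Its kernel is \'etale with constant generic fibre, so it is $\Z/p$. The kernel of the other is the Cartier dual $\mu_p$. The corresponding cohomology groups are $Z(K)$ and $\Ubar(K)$.

\sn
(iii) The reduction of $\theta$ is purely inseparable, hence injective on points. So a point of $F'(K)$ which maps into the kernel of reduction $\wh F(\m_K)$ lies in $\wh{F'}(\m_K)$, and $\wh F(\m_K)/\theta\wh{F'}(\m_K)$ injects into $(F/\theta)(K)$. By inseparability again, the power series over $\O_k$ which gives $\theta$ on the formal groups has its linear coefficient in $\m_k$. Hence $\theta\wh{F'}(\m_K)\subset\wh F(\m_K^2)$, and $\wh F(\m_K)/\wh F(\m_K^2)\simeq\F_K$ is a subquotient of $(F/\theta)(K)$.
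\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:modp}]
By Lemma \ref{lem:red} (i) we may pass to the extension in (R), and then to its unramified extension of degree $p+1$. Thus the curves have the stated reduction over $k$, and $[\F_k:\Fp]\ge3$. By Lemma \ref{lem:red} (ii), applied in each variable, it suffices to prove (P) for a non-zero piece $A$ of $E_1/p$ and a non-zero piece $B$ of $E_2/p$. These are described in Lemma \ref{lem:pieces}.

If neither piece is $Z$, then $A$ is $\Gm/p$ or $\Ubar$. Moreover $\dim B(K)\ge3$, either by Lemma \ref{lem:pieces} (iii) or because $B(K)$ contains $\Ubar(K)$, which has dimension $[K:\Qp]+1$. So Lemma \ref{lem:key} (a) applies. If one piece is $Z$, then the other is $\Gm/p$ or has surjective norms in unramified extensions. By symmetry, Lemma \ref{lem:key} (b) or (c) applies.
\end{proof}

\begin{proposition}
\label{prop:div}
Let $E_1,E_2$ be as in Theorem \ref{thm:modp}, and let $E_3,\ldots,E_q$ $(q\ge3)$ be elliptic curves over $k$. Then $(E_1\otimesM\cdots\otimesM E_q)(k)$ is $p$-divisible. In particular $K(k;E_1,\ldots,E_q)/p^n=0$ for all $n$.
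\end{proposition}

\begin{proof}
Take a symbol $\{x_1,\ldots,x_q\}_{K/k}$ and choose $L/K$ with $x_3\in pE_3(L)$. The condition (R) holds over $K$: if $[k':k]$ is prime to $p$, then some factor of $K\otimes_kk'$ has degree prime to $p$ over $K$. By (P2) over $K$,
\[
 \{x_1,x_2\}_{K/K}\equiv\sum_j\{a_j,b_j\}_{L_j/K}\pmod p
\]
with fields $L_j\supset L$. The rule $\{a,b\}_{K'/K}\mapsto\{a,b,x_3,\ldots,x_q\}_{K'/k}$ is bilinear and respects (PF). Applying it, we get
\[
 \{x_1,\ldots,x_q\}_{K/k}\equiv\sum_j\{a_j,b_j,x_3,\ldots,x_q\}_{L_j/k}\equiv0\pmod p.\qedhere
\]
\end{proof}

This completes the proof of Theorem \ref{thm:main}. We close with the example showing that the condition on $E_2$ in (R) cannot be dropped for $p=3$. Any good ordinary curve over a $3$-adic field satisfies the hypotheses below after a finite base extension.

\begin{proposition}
\label{prop:example}
Let $k/\mathbb{Q}_3$ be finite with ramification index $e\ge5$, and let $E_1$ have good ordinary reduction with $E_1[3]\subset E_1(k)$. Choose a uniformizer $\pi$ and $d\in\O_k^\times$ with $d^2=1+\pi^2$, and put
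\[
 E_2:\ y^2=(x-1)^3+(\pi^2x+d)^2.
\]
Then $E_2[3]\subset E_2(k)$, and $h_3$ is not injective on $K(k;E_1,E_2)/3$.
\end{proposition}

\begin{proof}
\textit{The curve $E_2$.}
The equation reads $y^2=x^3+(\pi^4-3)x^2+(3+2d\pi^2)x+\pi^2$. Tate's algorithm \cite[Chap.\ IV, Sect.\ 9]{Sil94} gives type IV with all components rational. So the special fibre of the minimal regular model $\mathcal C$ consists of three projective lines $Y_0,Y_1,Y_2$, with $Y_i^2=-2$ and $Y_i\cdot Y_j=1$ for $i\ne j$. Let $Y_0$ be the identity component. The point $b=(0,\pi)$ reduces to the singular point of the Weierstrass equation, so it meets another component, say $Y_1$.

Put $X=x-1$, $\alpha=\pi^2$ and $\beta=\pi^2+d\in\O_k^\times$, so that $y^2=X^3+(\alpha X+\beta)^2$. The points of order $3$ are the rational points $(X,y)=(0,\pm\beta)$ and the points with
\begin{equation}
\label{eq:torsion}
 3X^3+4\alpha^2X^2+12\alpha\beta X+12\beta^2=0.
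\end{equation}
This equation is equivalent to $(\alpha+3\beta/X)^3=\alpha^3(1-27\beta/(4\alpha^3))$. The right-hand side is a cube in $k$, because $27\beta/(4\alpha^3)$ has valuation $3e-6>3e/2$. As $\mu_3\subset k$, all roots of \eqref{eq:torsion} lie in $k$. The Galois group therefore acts on $E_2[3]$ by scalars and fixes a non-zero point, so $E_2[3]\subset E_2(k)$.

No root of \eqref{eq:torsion} is a unit, since the second term would have valuation $4$ and the others valuation at least $e$. The singular point has $X=-1$, so all of $E_2[3]$ lies in the identity component.

\sn
\textit{A symbol in the kernel.}
Let $\chi\in H^1(k,\F_3)$ be non-zero and unramified. By \cite[Prop.\ I.3.8]{Mil06}, the map to the component group $\Phi_i$ induces $H^1(k^\ur/k,E_i(k^\ur))\simeq H^1(\F_k,\Phi_i)$. Every $t\in E_i[3]$ lies in the identity component, so $\chi\otimes t$ vanishes in $H^1(k,E_i)$ and belongs to $E_i(k)/3\subset H^1(k,E_i[3])$.

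The subgroup $E_2(k)/3$ is isotropic for the pairing given by the cup product and the Weil pairing (Tate duality, \cite[Chap.\ I, Sect.\ 3]{Mil06}). Thus $b$ is orthogonal to $\chi\otimes t$ for all $t\in E_2[3]$, which means that $\chi\cup b=0$ in $H^2(k,E_2[3])$. Choose $t\in E_1[3]$ with non-zero reduction $\ol t$, and $a\in E_1(k)$ with Kummer class $\chi\otimes t$. Then $h_3(\{a,b\}_{k/k})=0$.

Frobenius moves a point $a'\in E_1(k^\ur)$ with $3a'=a$ by $\pm t$, so the reduction of $a'$ is not $\F_k$-rational. The $3$-torsion points of the reduction $\ol E_1$ are multiples of $\ol t$ and are rational. Hence $\ol a\notin3\ol E_1(\F_k)$.

\sn
\textit{The symbol is non-zero.}
Let $\mathcal E_1$ be the N\'eron model of $E_1$ and put $\mathcal X=\mathcal E_1\times_{\O_k}\mathcal C$. Intersection with the pull-back of the Cartier divisor $Y=Y_1-Y_2$ \cite[Sect.\ 2.3, 2.4, 20.1]{Ful98}, followed by projection and summation, defines
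\[
 \lambda:\CH_1(\mathcal X)\to\CH_0(\mathcal X_{\F_k})\to\CH_0(\ol E_1)\to\ol E_1(\F_k)/3,
\]
where $\CH_1$ refers to cycles of Krull dimension one. The line bundle $\O(Y)$ has degrees $0,-3,3$ on $Y_0,Y_1,Y_2$, so its restriction to each of these lines is a cube. Hence $\lambda$ kills every curve in the special fibre, and by the localization sequence it factors through $\CH_0(E_1\times E_2)$. The natural homomorphism $K(k;E_1,E_2)\to\CH_0(E_1\times E_2)$ \cite[Cor.\ 2.4.1]{RS00} sends $\{a,b\}_{k/k}$ to
\[
 [(a,b)]-[(a,0)]-[(0,b)]+[(0,0)].
\]
The value of $\lambda$ on this cycle is the class of $\ol a$, which is non-zero. Therefore $\{a,b\}_{k/k}\ne0$ in $K(k;E_1,E_2)/3$.
\end{proof}

\begin{thebibliography}{Som90}

\bibitem[Ful98]{Ful98}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GL22]{GL22}
E.~Gazaki and I.~Leal, \emph{Zero cycles on a product of elliptic curves over a $p$-adic field}, Int. Math. Res. Not. IMRN (2022), no.~14, 10586--10625.

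\bibitem[Hir12]{Hir12}
T.~Hiranouchi, \emph{Milnor $K$-groups attached to elliptic curves over a $p$-adic field}, preprint, arXiv:1209.3208 (2012).

\bibitem[Hir16]{Hir16}
T.~Hiranouchi, \emph{Milnor $K$-groups attached to elliptic curves over a $p$-adic field}, Funct. Approx. Comment. Math. \textbf{54} (2016), 39--55.

\bibitem[Hir26]{Hir26}
T.~Hiranouchi, \emph{On the Galois symbol map for the self-product of an elliptic curve with good supersingular reduction}, preprint, arXiv:2612.13266 (2026).

\bibitem[Kah92]{Kah92}
B.~Kahn, \emph{Nullit\'e de certains groupes attach\'es aux vari\'et\'es semi-ab\'eliennes sur un corps fini; application}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{314} (1992), 1039--1042.

\bibitem[Kaw02]{Kaw02}
M.~Kawachi, \emph{Isogenies of degree $p$ of elliptic curves over local fields and Kummer theory}, Tokyo J. Math. \textbf{25} (2002), 247--259.

\bibitem[Maz72]{Maz72}
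B.~Mazur, \emph{Rational points of abelian varieties with values in towers of number fields}, Invent. Math. \textbf{18} (1972), 183--266.

\bibitem[Mil06]{Mil06}
J.~S.~Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

\bibitem[MR09]{MR09}
J.~Murre and D.~Ramakrishnan, \emph{Local Galois symbols on $E\times E$}, Motives and algebraic cycles, Fields Inst. Commun., vol.~56, Amer. Math. Soc., 2009, 257--291.

\bibitem[RS00]{RS00}
W.~Raskind and M.~Spie\ss, \emph{Milnor $K$-groups and zero-cycles on products of curves over $p$-adic fields}, Compositio Math. \textbf{121} (2000), 1--33.

\bibitem[Ser68]{Ser68}
J.-P.~Serre, \emph{Corps locaux}, 2nd ed., Hermann, 1968.

\bibitem[Sil94]{Sil94}
J.~H.~Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Grad. Texts in Math., vol.~151, Springer, 1994.

\bibitem[Sil09]{Sil09}
J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math., vol.~106, Springer, 2009.

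\bibitem[Som90]{Som90}
M.~Somekawa, \emph{On Milnor $K$-groups attached to semi-abelian varieties}, $K$-Theory \textbf{4} (1990), 105--119.

\bibitem[SY09]{SY09}
M.~Spie\ss\ and T.~Yamazaki, \emph{A counterexample to generalizations of the Milnor--Bloch--Kato conjecture}, J. $K$-Theory \textbf{4} (2009), 77--90.

\bibitem[Tat76]{Tat76}
J.~Tate, \emph{Relations between $K_2$ and Galois cohomology}, Invent. Math. \textbf{36} (1976), 257--274.

\bibitem[Yam05]{Yam05}
T.~Yamazaki, \emph{On Chow and Brauer groups of a product of Mumford curves}, Math. Ann. \textbf{333} (2005), 549--567.

\end{thebibliography}

\end{document}
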